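\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\renewcommand\P{{\mathbb P}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\Preper{\mathrm{Preper}}

\begin{document}

\title[An elementary bound on common preperiodic points]{An elementary bound on common preperiodic points of quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeMarco, Krieger, and Ye proved that two distinct polynomials of the form $z^2+c$, with $c\in\C$, share at most $10^{103}$ preperiodic points. We give a short and self-contained proof of their theorem, which lowers the bound to $2^{19}$. The argument combines an estimate for one determinant with the product formula. It uses no heights, equidistribution, or Berkovich spaces.
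\end{abstract}

\maketitle

\section{Introduction}

For $c\in\C$, write
$$f_c(z)=z^2+c,$$
and let $\Preper(f_c)\subset\P^1(\C)$ be the set of \emph{preperiodic} points of $f_c$, those with a finite orbit. Two different members of this family have only finitely many such points in common \cite{BD,YZ}. DeMarco, Krieger, and Ye showed that the number is bounded independently of the two parameters \cite[Theorem 1.1]{DKY}. The purpose of this article is to prove their theorem by elementary means, in the following form.

\begin{theorem}\label{main}
If $a$ and $b$ are distinct complex numbers, then
$$|\Preper(f_a)\cap\Preper(f_b)|<2^{19}.$$
\end{theorem}

\begin{remark}
The constant obtained in \cite{DKY} is $10^{103}$. We do not expect $2^{19}=524288$ to be close to the truth either. An example of Hyde, recorded in \cite{DKY}, has at least $27$ common preperiodic points.
\end{remark}

\subsection{Motivation and background}
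It was conjectured in \cite{DKY} that two rational maps of degree $d\geq2$ either have the same preperiodic points or share at most $B(d)$ of them. Mavraki and Schmidt treated one-parameter families of pairs \cite{MS}. DeMarco and Mavraki treated a Zariski open set of pairs, and they gave a second proof of uniformity for the family $f_c$, based on bifurcation currents and equidistribution on quasiprojective varieties \cite{DM1}. The conjecture has now been proved for polynomials by Gong and Yap \cite{GY} and in general by Ji and Yap \cite{JY}; see also \cite{DM2}. The proofs in \cite{GY,JY} bound an adelic energy pairing from below, using nonarchimedean rigidity theorems and degeneration along ultrafilters. Those results are far more general than ours, and they are stated without numerical constants.

\subsection{Further results and proof strategy}
The polynomials $f_a$ and $f_b$ differ by the constant $b-a$. Applying them to a common preperiodic point therefore gives two preperiodic points at a prescribed offset. We bound the number of such pairs for any nonzero offset.

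\begin{theorem}\label{translate}
Let $a,b,t\in\C$ with $t\neq0$. There are fewer than $2^{18}$ points $x\in\C$ such that
\begin{equation}\label{condition}
x \text{ is preperiodic for } f_a \quad\text{and}\quad x+t \text{ is preperiodic for } f_b.
\end{equation}
\end{theorem}

Theorem \ref{translate} follows from a single inequality that holds at every place. Let $k$ be $\C$ or one of the fields $\C_p$, with its usual absolute value. For $a,b\in k$, set
\begin{equation}\label{radius}
R=\begin{cases}
2\max\{1,|a|,|b|\}^{1/2} & \text{if } k=\C,\\
\max\{1,|a|,|b|\}^{1/2} & \text{if } k=\C_p.
\end{cases}
\end{equation}
For a finite set $A=\{x_1,\dots,x_s\}\subset k$, let $V(A)=\prod_{i<j}(x_j-x_i)$ be its Vandermonde determinant, defined up to sign.

\begin{theorem}\label{local}
Let $a,b,t\in k$ with $t\neq0$, and put $N=2^{17}$. If $A\subset k$ is a set of $2N$ points satisfying \eqref{condition}, then
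$$\left|V(A)\,(16t)^{64N}\right|\leq R^{-9N}.$$
\end{theorem}

The right side is at most $1$ at each finite place and less than $1$ at each infinite place. So the product formula forbids such a set $A$ in a number field.

The proof of Theorem \ref{local} has two steps. First, we show that $V(A)$ is small whenever some polynomial is small on $A$ but large on a fiber of a high iterate of $f_a$ (Proposition \ref{determinant}). Second, we supply such a polynomial: it is a power of
$$f_b^n(x+t)-f_a^n(x)=2^nt\,x^{2^n-1}+\cdots,$$
for a suitable $n\leq 11$. This difference is at most $2R$ on $A$, and the only other thing we use about it is its leading term.

\subsection{Comparison with \cite{DKY} and other earlier work}
Three ideas are taken from \cite{DKY}. We use the product formula for $b-a$ to compensate for the places where $a$ and $b$ are close, we test the dynamics on iterated preimages of $0$, and we pass from $\Qbar$ to $\C$ by specialization. The proof in \cite{DKY} estimates an energy pairing from above by quantitative equidistribution \cite{FRL,Fi}, and from below by locating the pieces of the two Julia sets at each type of place. Here Proposition \ref{determinant} replaces the first part, and the leading term displayed above replaces the second. We do not reprove the estimates of \cite{DKY} on the pairing itself.

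Estimating a Vandermonde determinant in a basis made of products of iterates is a method of Baker \cite{Ba} and Benedetto \cite{Be}; see also \cite{BR}. The case $Q=0$ of Proposition \ref{determinant} is a crude form of their estimate. Benedetto also plays a gain of order $N^2$ against losses of order $N\log N$ in the product formula, as we do. What we add is the resultant factor in Proposition \ref{determinant} and the choice of polynomial to put in it.

\subsection{Outline}
Section \ref{detsection} contains the determinant estimate, and Section \ref{localsection} proves Theorem \ref{local}. Theorems \ref{translate} and \ref{main} are deduced in Section \ref{mainsection}. Only textbook facts are assumed.

\section{A determinant estimate}\label{detsection}

In this section and the next, $k$ is $\C$ or $\C_p$, and $a,b\in k$ are fixed. We write $f=f_a$ and $g=f_b$, with iterates $f^n$ and $g^n$, and we let
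$$D=\{z\in k:|z|\leq R\},$$
with $R$ as in \eqref{radius}. Products over the roots of a polynomial are taken with multiplicity.

\subsection{Two standard lemmas}

\begin{lemma}\label{disk}
Every point of $k$ that is preperiodic for $f$ or for $g$ lies in $D$. Also, $f^{-1}(D)\subset D$.
\end{lemma}

\begin{proof}
Suppose $|z|>R$. Over $\C_p$ we have $|f(z)|=|z|^2>|z|$. Over $\C$ we have $|f(z)|\geq|z|^2-R^2/4>\frac34|z|^2>|z|$, since $R\geq2$. The same holds for $g$. So outside $D$ the absolute value strictly increases along orbits, which gives both statements.
\end{proof}

\begin{lemma}\label{jensen}
Given $u_1,\dots,u_s\in k$, there is a $\beta\in k$ with $|\beta|=1$ and
$$\prod_i|\beta-u_i|\geq\prod_i\max\{1,|u_i|\}.$$
\end{lemma}

\begin{proof}
Over $\C$, Jensen's formula says that the right side is the geometric mean of the left side over the circle $|\beta|=1$. Over $\C_p$, the residue field is infinite, so we can take a unit $\beta$ that is not congruent to any $u_i$ with $|u_i|\leq1$.
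\end{proof}

\subsection{The estimate}

\begin{prop}\label{determinant}
Let $N=2^m$ with $m\geq1$, and let $A\subset k$ be a set of $2N$ preperiodic points of $f$. Suppose that $Q\in k[x]$ has degree at most $N$ and that $|Q|\leq1$ on $A$. Then, for every $\alpha\in k$ with $|\alpha|\leq1$,
$$|V(A)|\prod_{f^m(w)=\alpha}\max\{1,|Q(w)|\}\leq R^{(3m+4)N}.$$
\end{prop}

\begin{proof}
Lemma \ref{jensen} provides $\beta$ with $|\beta|=1$ such that
$$\rho:=\prod_{f^m(w)=\alpha}\big(Q(w)-\beta\big)\quad\text{satisfies}\quad|\rho|\geq\prod_{f^m(w)=\alpha}\max\{1,|Q(w)|\}.$$
For $0\leq j<N$, write $j=\sum_{i<m}e_i2^i$ in binary and put
$$F_j(x)=x^{e_0}\,f(x)^{e_1}\,\big(f^2(x)\big)^{e_2}\cdots\big(f^{m-1}(x)\big)^{e_{m-1}}.$$
This polynomial is monic of degree $j$, and $|F_j|\leq R^m$ on $A$ by Lemma \ref{disk}. Consider the $2N$ polynomials
\begin{equation}\label{rows}
F_j\cdot(f^m-\alpha)\quad\text{and}\quad F_j\cdot(Q-\beta),\qquad 0\leq j<N,
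\end{equation}
all of degree less than $2N$. A unitriangular change of basis replaces each $F_j$ by $x^j$, and so turns their matrix of coefficients into the Sylvester matrix of $f^m-\alpha$ and $Q-\beta$. Its determinant is the resultant $\pm\rho$. (This remains true when $\deg Q<N$, because $f^m-\alpha$ is monic.) Let $M$ be the $2N\times2N$ matrix of values of the polynomials \eqref{rows} at the points of $A$. It is the matrix of coefficients times the Vandermonde matrix of $A$, so
$$\det M=\pm\rho\,V(A).$$

Over $\C_p$, the entries of $M$ are bounded by $R^{m+1}$ in $N$ of the rows and by $R^m$ in the other $N$. Hence $|\det M|\leq R^{(2m+1)N}$. Over $\C$, the corresponding bounds are $2R^{m+1}$ and $2R^m$. As $R\geq2$, Hadamard's inequality gives
$$|\det M|\leq(2N)^N(2R^{m+1})^N(2R^m)^N=\big(2^{m+3}R^{2m+1}\big)^N\leq R^{(3m+4)N}.$$
In both cases the proposition follows.
\end{proof}

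\section{Local bounds}\label{localsection}

In this section we prove Theorem \ref{local}. Keep its hypotheses, and put $m=17$, so that $N=2^m$. Replacing $(a,b,t,A)$ by $(b,a,-t,A+t)$ changes neither the hypotheses nor the conclusion, so we may assume that $|a|\geq|b|$.

\subsection{The auxiliary polynomials}
For $1\leq n\leq m$, the iterates $f^n$ and $g^n$ are even and monic of degree $2^n$. Therefore
\begin{equation}\label{leading}
P_n(x):=g^n(x+t)-f^n(x)=2^nt\,x^{2^n-1}+\text{lower order terms}.
\end{equation}
Choose $r\in k$ with $|r|=2R$ if $k=\C$, and with $|r|=R$ if $k=\C_p$. For $x\in A$, both $g^n(x+t)$ and $f^n(x)$ lie in $D$ by Lemma \ref{disk}, so $|P_n(x)|\leq|r|$. Thus
$$Q_n:=(P_n/r)^{N/2^n}$$
has degree less than $N$ and satisfies $|Q_n|\leq1$ on $A$.

\subsection{Proof of Theorem \ref{local}}
Set $\Lambda=|16t|\,R$. It suffices to find $n$, and $\alpha$ with $|\alpha|\leq1$, such that
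\begin{equation}\label{goal}
\prod_{f^m(w)=\alpha}\max\{1,|Q_n(w)|\}\geq\Lambda^{64N}.
\end{equation}
Indeed, $3m+4=55$, so Proposition \ref{determinant} then gives $|V(A)|\,\Lambda^{64N}\leq R^{55N}$, which is the theorem. Inequality \eqref{goal} is trivial when $\Lambda\leq1$, so assume that $\Lambda>1$.

\medskip
{\bf Case 1.} Suppose $k=\C$ and $R\leq8$. Take $n=11$. By \eqref{leading}, the leading coefficient of $P_{11}/r$ has absolute value $2^{10}|t|/R\geq\Lambda$. Since $N/2^{11}=64$, the leading coefficient $q$ of $Q_{11}$ satisfies $|q|\geq\Lambda^{64}$. Factoring $Q_{11}$, we obtain
$$\prod_{f^m(w)=\alpha}|Q_{11}(w)|=|q|^N\prod_{Q_{11}(u)=0}|\alpha-f^m(u)|.$$
By Lemma \ref{jensen}, the product on the right is at least $1$ for some $\alpha$ with $|\alpha|=1$. This proves \eqref{goal}.

\medskip
{\bf Case 2.} Suppose $k=\C_p$, or $k=\C$ and $R>8$. We first bound $f'(z)=2z$ from below when $f(z)\in D$, using $z^2=f(z)-a$.
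\begin{itemize}
\item Over $\C_p$, we have $|t|\leq R$, because $x$ and $x+t$ lie in $D$ for $x\in A$. So $1<\Lambda\leq R^2$, and hence $|a|=R^2>R$. It follows that $|z|=R$ and $|f'(z)|=|2|\,R$.
\item Over $\C$, we have $|a|=R^2/4$. It follows that $|z|^2\geq R^2/4-R\geq R^2/8$ and $|f'(z)|\geq R/\sqrt2$.
\end{itemize}
Now let $y\in D$. Since $f^{-1}(D)\subset D$, these bounds apply to every iterated preimage of $y$. In particular $f^n-y$ has simple roots for every $n$, and Lagrange interpolation expresses the leading coefficient in \eqref{leading} as
\begin{equation}\label{lagrange}
2^nt=\sum_{f^n(w)=y}\frac{P_n(w)}{(f^n)'(w)}.
\end{equation}
Over $\C_p$, take $n=2$. The denominators in \eqref{lagrange} have absolute value $|4|\,R^2$, so some $w\in f^{-2}(y)$ satisfies
$$|P_2(w)|\geq|16t|\,R^2=\Lambda|r|.$$
Over $\C$, take $n=5$. The sum has $2^5$ terms, and the denominators have absolute value at least $(R/\sqrt2)^5$. As $R>8$, some $w\in f^{-5}(y)$ satisfies
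$$|P_5(w)|\geq|t|\,(R/\sqrt2)^5\geq32\,|t|\,R^2=\Lambda|r|.$$

For either field, then, each fiber $f^{-n}(y)$ with $y\in D$ contains a point at which $|Q_n|\geq\Lambda^{N/2^n}$. The set $f^{-m}(0)$ is the disjoint union of $N/2^n$ such fibers, one for each $y\in f^{-(m-n)}(0)$. So for $\alpha=0$ the left side of \eqref{goal} is at least $\Lambda^{N^2/4^n}$. Since $n\leq5$, the exponent is at least $N^2/2^{10}=128N$. This proves \eqref{goal}, and with it Theorem \ref{local}.
\qed

\section{Proof of Theorems \ref{translate} and \ref{main}}\label{mainsection}

Let $N=2^{17}$. To prove Theorem \ref{translate}, suppose that $t\neq0$ and that $A\subset\C$ is a set of $2N=2^{18}$ points satisfying \eqref{condition}.

\subsection{Proof over $\Qbar$}\label{overQbar}
Assume first that $a$, $b$, $t$, and the points of $A$ lie in a number field $K$. Each place $v$ of $K$ comes from an embedding of $K$ into $\C$ or some $\C_p$, and the embedding preserves \eqref{condition}. Let $R_v$ be the corresponding radius \eqref{radius}, and let $n_v=[K_v:\Q_v]$. The element $V(A)(16t)^{64N}$ of $K$ is nonzero, so the product formula and Theorem \ref{local} give
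$$1=\prod_v\left|V(A)(16t)^{64N}\right|_v^{n_v}\leq\prod_vR_v^{-9Nn_v}.$$
But $R_v\geq1$ for all $v$, and $R_v\geq2$ for archimedean $v$. This is a contradiction.

\subsection{Proof over $\C$}
In general, consider the $\Q$-subalgebra of $\C$ generated by $a$, $b$, $t$, the points of $A$, and $1/(tV(A))$. By the Nullstellensatz, its quotient by a maximal ideal is a number field. Condition \eqref{condition} is witnessed by equations of the form $f_a^i(x)=f_a^j(x)$ and $f_b^{i'}(x+t)=f_b^{j'}(x+t)$ with $i<j$ and $i'<j'$, and these persist in the quotient. Since $tV(A)$ is a unit, $t$ stays nonzero and the points of $A$ stay distinct. This contradicts \S\ref{overQbar} and proves Theorem \ref{translate}.
\qed

\subsection{Proof of Theorem \ref{main}}
Put $t=b-a\neq0$. If $z\in\C$ is preperiodic for both $f_a$ and $f_b$, then $x=f_a(z)$ is preperiodic for $f_a$, and $x+t=f_b(z)$ is preperiodic for $f_b$. By Theorem \ref{translate} there are at most $2^{18}-1$ such $x$, and each comes from at most two values of $z$. Counting $\infty$ as well, we find
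$$|\Preper(f_a)\cap\Preper(f_b)|\leq2(2^{18}-1)+1<2^{19}.$$
This completes the proof.
\qed

\begin{remark}
The bound of Theorem \ref{main} holds for any two distinct monic quadratic polynomials. Write them as $f_a(z+s)-s$ and $f_b(z+s')-s'$. If $s=s'$, then $a\neq b$ and Theorem \ref{main} applies. Otherwise Theorem \ref{translate} applies, with $x=z+s$ and $t=s'-s$.
\end{remark}

\begin{thebibliography}{DKY}

\bibitem[Ba]{Ba}
M.~Baker.
\newblock A lower bound for average values of dynamical Green's functions.
\newblock {\em Math. Res. Lett.} {\bf 13}(2006), 245--257.

\bibitem[BD]{BD}
M.~Baker and L.~DeMarco.
\newblock Preperiodic points and unlikely intersections.
\newblock {\em Duke Math. J.} {\bf 159}(2011), 1--29.

\bibitem[BR]{BR}
M.~Baker and R.~Rumely.
\newblock Equidistribution of small points, rational dynamics, and potential theory.
\newblock {\em Ann. Inst. Fourier (Grenoble)} {\bf 56}(2006), 625--688.

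\bibitem[Be]{Be}
R.~L. Benedetto.
\newblock Preperiodic points of polynomials over global fields.
\newblock {\em J. Reine Angew. Math.} {\bf 608}(2007), 123--153.

\bibitem[DKY]{DKY}
L.~DeMarco, H.~Krieger, and H.~Ye.
\newblock Common preperiodic points for quadratic polynomials.
\newblock {\em J. Mod. Dyn.} {\bf 18}(2022), 363--413. arXiv:1911.02458.

\bibitem[DM1]{DM1}
L.~DeMarco and N.~M. Mavraki.
\newblock Dynamics on $\P^1$: preperiodic points and pairwise stability.
\newblock {\em Compos. Math.} {\bf 160}(2024), 356--387.

\bibitem[DM2]{DM2}
L.~DeMarco and N.~M. Mavraki.
\newblock Dynamical relations on $\P^1$, higher bifurcations, and arithmetic bigness.
\newblock Preprint, arXiv:2610.40147.

\bibitem[FRL]{FRL}
C.~Favre and J.~Rivera-Letelier.
\newblock \'Equidistribution quantitative des points de petite hauteur sur la droite projective.
\newblock {\em Math. Ann.} {\bf 335}(2006), 311--361.

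\bibitem[Fi]{Fi}
P.~Fili.
\newblock A metric of mutual energy and unlikely intersections for dynamical systems.
\newblock Preprint, arXiv:1708.08403.

\bibitem[GY]{GY}
C.~Gong and J.~W. Yap.
\newblock Non-Archimedean rigidity and uniformity for common preperiodic points.
\newblock Preprint, arXiv:2607.19252.

\bibitem[JY]{JY}
Z.~Ji and J.~W. Yap.
\newblock Non-Archimedean rigidity and the uniform dynamical Manin--Mumford for $(\P^1)^n$.
\newblock Preprint, arXiv:2610.40152.

\bibitem[MS]{MS}
N.~M. Mavraki and H.~Schmidt.
\newblock On the dynamical Bogomolov conjecture for families of split rational maps.
\newblock {\em Duke Math. J.} {\bf 174}(2025).

\bibitem[YZ]{YZ}
X.~Yuan and S.~Zhang.
\newblock The arithmetic Hodge index theorem for adelic line bundles II.
\newblock Preprint, arXiv:1304.3539.

\end{thebibliography}

\end{document}
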